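\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\E}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\title{The Sharp Time--Energy Relation for Quantum Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

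\begin{abstract}
An apparatus that belongs to a closed quantum system has to start and finish a measurement by itself. If its energy is bounded below, it can do so only up to some error $\delta$. We determine, for small $\delta$, the least energy with which any apparatus can measure a given observable within a time $\tau$. For a conserved observable it is $(2\hbar/\pi\tau)\ln(1/\delta)$ to leading order, and we find the next term as well. For an observable that changes at a root mean square rate $v>0$ it is $1.376\ldots\times\hbar v/\sqrt\delta$, whatever the value of $\tau$. Only energy that can be extracted as work counts. The main step uses prediction theory to reduce an arbitrary process that leaves a record to the passage of a single wave packet.
\end{abstract}

\section{Introduction}

What limits the speed of a measurement? Nothing does, as long as somebody outside may switch on a coupling of any strength for any length of time. The question becomes meaningful when the switch is made part of the apparatus, and the apparatus part of a closed system. The Hamiltonian is then independent of time. The duration has to be read off the pointer, which is at rest until some time $0$ and displays the result from some time $\tau$ on.

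Fraas, Graf and H\"anggli \cite{FGH} found the admissible durations in a solvable model, where the excitation number of an oscillator is metered by quantum noise. If that number is conserved, the probability of a wrong reading decays exponentially in $\tau$. If it is not, their pointer has limited accuracy, and it is reliable only within a window of times. One would like to know how much of this is due to the particular apparatus, and what the best apparatus could achieve.

White noise has energies of both signs, and its coupling can be increased at no apparent cost. Matters are different when the energy is bounded below. A pointer that is strictly at rest for a while is then at rest forever \cite{Heg,Miy}. Some error $\delta$ must be allowed, and the problem is to relate it to the duration and to the energy $\W$ of the apparatus. We solve that problem for small $\delta$, with no assumption on how the apparatus is built. Let $N$ be an observable of a system with finitely many levels and with Hamiltonian $H_S$, and let $\hbar=1$. The least energy is
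\begin{align}
\W&\sim\frac{2}{\pi\tau}\ln\frac1\delta\,, &&([H_S,N]=0)\,,\label{intro1}\\
\W&\sim\Bigl(\frac{4a^3}{27}\Bigr)^{1/2}\frac{v}{\sqrt\delta}\,, &&([H_S,N]\neq0)\,,\label{intro2}
\end{align}
where $-a=-2.338\ldots$ is the first zero of the Airy function and $v$ is the root mean square of $\ii[H_S,N]$. The energy in question is the \emph{ergotropy}, i.e.\ the part that can be extracted as work. The thermal energy of a macroscopic apparatus is of no help.

Eq.~(\ref{intro1}) can be understood informally in an example. Let a wave packet move at unit speed and trip the pointer as it passes a mark. It should fit into an interval $[0,\tau]$, up to tails of weight $\delta$. Since it contains only positive energies, it is analytic in a half-plane. To damp its left tail by a factor $\ee^{-2\pi\kappa}$ in probability one multiplies it by $x^{\ii\kappa}$, which raises the energy near the point $x$ by $\kappa/x$. Doing so at both ends costs
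\[
V(x)=\frac{\kappa}{x}+\frac{\kappa}{\tau-x}\geq\frac{4\kappa}{\tau}\,,\qquad 2\pi\kappa=\ln\frac1\delta\,,
\]
in agreement with (\ref{intro1}). The next term will be the zero-point energy in the well $V$.

The difficulty is to show that nothing else does better. A general pointer does not come with a time observable, and its values at different times need not commute. The obvious constraint is that an early and a late state have overlap at most $2\sqrt\delta$, but that yields only half of (\ref{intro1}). We use instead that all \emph{superpositions} of early states are nearly orthogonal to all superpositions of late ones, once white noise of intensity about $\delta$ is added. This says that the past and the future of a stationary process are almost at right angles. Prediction theory then produces a wave packet with almost the same energy and errors as the given apparatus.

Some references will put the result in context. The question goes back to Landau and Peierls \cite{LP}, and the objection based on an external switch to Aharonov and Bohm \cite{AB}. Miyadera \cite{Miy} included the switch in the apparatus and proved $\tau\,\Delta H\geq\pi/4$ for the spread of its energy. He also showed that his exact conditions cannot be met by a semibounded Hamiltonian. Woods, Silva and Oppenheim \cite{WSO} constructed clocks that drive an operation with a back-reaction exponentially small in their energy. Bounds on the duration that depend on the interactions are found in \cite{SCG,NT}.

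The Margolus--Levitin bound \cite{ML} involves the mean energy, but it compares just two instants and stays finite as $\delta\to0$. Closest to (\ref{intro1}) is an inequality of Boixo, Knill and Somma \cite{BKS}. As observed by Chen and Wong \cite{CW}, it says that the survival probability of a pure state of mean energy $E$ cannot stay below $\ee^{-\pi E\tau}$ after time $\tau$. This gives the half of (\ref{intro1}) just mentioned. Chen and Wong show that the exponent is sharp for the survival probability, by means of a function related to the multiplier (\ref{m}) below. The other half therefore needs a different argument.

Eq.~(\ref{intro2}) is a sharp form of the Wigner--Araki--Yanase theorem, and its proof adapts a commutator argument of Ozawa \cite{Oz}. For a two-level system and an externally timed measurement the constant was found by Navascu\'es and Popescu \cite{NP}. It first arose, together with the Airy packet that we use, in the work of Brunetti and Fredenhagen \cite{BF} on covariant time observables. The method we take from prediction theory is that of Helson and Szeg\H{o} \cite{HSz} and of Helson and Sarason \cite{HSa}, with two weights as in Cotlar and Sadosky \cite{CS}.

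\section{Definitions and results}

Hilbert spaces are separable. Let $H$ be self-adjoint and bounded below, and let $\rho$ be a density matrix with $\tr\rho H<\infty$. Its ergotropy \cite{ABN} is
\[
\W=\tr\rho H-\inf_{\rho'}\tr\rho'H\,,
\]
where $\rho'$ runs over the density matrices with the same non-zero eigenvalues as $\rho$, counting multiplicities. For a pure state, $\W$ is the mean energy above the bottom of the spectrum. For a mixed state it can be much smaller. Since $\rho'$ and $\rho$ have the same entropy, $\W$ is at most the excess free energy of $\rho$ over the Gibbs state, at any temperature at which that state exists.

We begin with the mere flipping of a pointer. Write $\E{X}_t=\tr(X\ee^{-\ii Ht}\rho\,\ee^{\ii Ht})$. An \emph{event} of duration $\tau>0$, holding time $T\in(0,\infty]$ and errors $\delta_\pm$ is a triple $(H,\rho,P)$ with $0\leq P\leq1$ and
\begin{equation}\label{event}
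\E{P}_t\leq\delta_-\,,\quad(-T\leq t\leq0)\,;\qquad \E{1-P}_t\leq\delta_+\,,\quad(\tau\leq t\leq\tau+T)\,.
\end{equation}
Its cost will be expressed by
\begin{equation}\label{Lambda}
\ell_\pm=\ln\frac1{\delta_\pm}\,,\qquad
\Lambda=\frac{\bigl(\sqrt{\ell_-}+\sqrt{\ell_+}\bigr)^2}{2\pi}\,,\qquad
\lambda=\biggl(\frac{2\pi\Lambda^2}{\sqrt{\ell_-\ell_+}}\biggr)^{1/3}.
\end{equation}

\begin{thm}[Events]\label{thm_event}
For each $r\geq1$ there is a constant $C$ such that the following holds if $r^{-1}\leq\ell_-/\ell_+\leq r$ and $\Lambda\geq C$.
\begin{enumerate}[label=\roman*)]
\item Every event satisfies
\begin{equation}\label{lower}
\W\tau\geq\frac{\Lambda+a\lambda}{1+\tau/T}-C\ln\Lambda\,.
\end{equation}
\item There is an event with $T=\infty$ and $\W\tau\leq\Lambda+a\lambda+C\ln\Lambda$.
\end{enumerate}
\end{thm}

\begin{remark}
The two bounds agree up to $O(\ln\Lambda)$ as soon as $T\geq\Lambda\tau$. For shorter holding times we do not claim that the dependence on $T$ is optimal. A finite $T$ allows for confined systems, which have recurrences. Since $C$ does not depend on the system, (\ref{lower}) bounds the excess free energy of a body of any size at any temperature. That energy has to be present, but it need not be dissipated.
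\end{remark}

We turn to measurements. The system has Hilbert space $\mathbb{C}^d$ and Hamiltonian $H_S$, and the observable $N$ is not a multiple of the identity. We set
\[
v^2=d^{-1}\tr\bigl(\ii[H_S,N]\bigr)^2\,,\qquad v\geq0\,.
\]
An \emph{apparatus} consists of a Hilbert space $\mathcal{A}$, a Hamiltonian $H_A$ bounded below, a state $\sigma$ of finite energy, a bounded pointer observable $Z$ on $\mathcal{A}$, and a coupled Hamiltonian $H$ on $\mathbb{C}^d\otimes\mathcal{A}$. System and apparatus are free in the remote past, in that the wave operator
\[
\Omega=\operatorname*{s-lim}_{t\to-\infty}\ee^{\ii Ht}\ee^{-\ii H_0t}\,,\qquad H_0=H_S+H_A\,,
\]
exists. The lower bounds will use only that $\Omega$ is an isometry with $\ee^{-\ii Ht}\Omega=\Omega\,\ee^{-\ii H_0t}$. Let
\[
\mathcal{N}_t=\ee^{\ii Ht}Z\ee^{-\ii Ht}\,,\qquad \|X\|_\sigma^2=d^{-1}\tr\bigl((1\otimes\sigma)X^*X\bigr)\,.
\]
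The apparatus \emph{measures $N$ within time $\tau$ and with error $\delta$} if
\begin{align}
\|\mathcal{N}_t\Omega\|_\sigma^2&\leq\delta\,,\quad(t\leq0)\,,\label{M1}\\
\|\mathcal{N}_t\Omega-\Omega N\|_\sigma^2&\leq\delta\,,\quad(t\geq\tau)\,.\label{M2}
\end{align}
The first condition says that the pointer initially reads $0$. The second one bounds its mean square deviation from the eigenvalue, as in \cite{FGH}, here averaged over an eigenbasis of $N$. Let $\W_N(\tau,\delta)$ be the infimum, over all such apparatuses, of the ergotropy of $\sigma$ with respect to $H_A$.

\begin{thm}[Measurements]\label{thm_meas}
Fix $H_S$, $N$ and $\tau$, and let $\ell=\ln(1/\delta)\to\infty$.
\begin{enumerate}[label=\roman*)]
\item If $[H_S,N]=0$, then
\[
\tau\,\W_N(\tau,\delta)=\frac{2\ell}{\pi}+2a\Bigl(\frac{\ell}{\pi}\Bigr)^{1/3}+O(\ln\ell)\,.
\]
\item If $[H_S,N]\neq0$, then
\[
\W_N(\tau,\delta)=\Bigl(\frac{4a^3}{27}\Bigr)^{1/2}\frac{v}{\sqrt\delta}\,\bigl(1+o(1)\bigr)\,.
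\]
\end{enumerate}
Both are attained with $H$ bounded below. In case (i), $H$ can be chosen to commute with $N$.
\end{thm}

The start of a measurement can also be dated without looking at the pointer. Following \cite{Miy}, one may ask that the interaction has no effect before time $0$:
\begin{equation}\label{M1p}
\|\ee^{-\ii Ht}\Omega-\ee^{-\ii H_0t}\|_\sigma^2\leq\delta\,,\quad(t\leq0)\,.
\end{equation}

\begin{proposition}\label{prop_start}
Eqs.~(\ref{intro1}, \ref{intro2}) remain true if (\ref{M1}) is replaced by (\ref{M1p}).
\end{proposition}

\begin{remark}
In the non-demolition case of \cite{FGH}, with coupling $\gamma$, the pointer at time $\tau$ deviates from $N$ by a Gaussian variable of variance $(4\gamma^2\tau)^{-1}$. Rounding to the nearest integer gives $\ell\sim\gamma^2\tau/2$. To match this for large $\tau$ on finitely many levels, an autonomous apparatus needs $\W\geq(1-o(1))\gamma^2/\pi$.
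\end{remark}

\noindent
{\bf Summary.} The best apparatus measures a conserved observable with error $\exp(-(1+o(1))\pi\W\tau/2)$. For any other observable the best error is asymptotically $(4a^3/27)(v/\W)^2$, and choosing a longer duration does not improve it.

\section{Proofs of attainability}

Throughout, $C$ and $c$ are positive constants that may change from line to line. In statements about events they depend only on $r$, and $\Lambda$ is large. Thus $\lambda$ is comparable to $\Lambda^{1/3}$, and $\delta_\pm\leq\ee^{-c\Lambda}$.

On $L^2=L^2(\mathbb{R})$ let $p=-\ii\,\mathrm{d}/\mathrm{d}x$, $\Pi=1_{[0,\infty)}(p)$ and $\hat\varphi(E)=(2\pi)^{-1/2}\int\ee^{-\ii Ex}\varphi(x)\dd x$. We write $\Ha^q$ for the Hardy spaces of the upper half-plane. Thus $\Pi L^2=\Ha^2$, which is invariant under multiplication by $\Ha^\infty$.

By the \emph{clock} we mean the space $\Pi L^2$ with Hamiltonian $p\geq0$. Its evolution is the translation to the right. With $P=\Pi1_{x>\tau}\Pi$, a unit vector $\varphi\in\Pi L^2$ defines an event with $T=\infty$ and
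\begin{equation}\label{clock}
\W=\E{\varphi,p\varphi}\,,\qquad\delta_-=\int_\tau^\infty|\varphi|^2\dd x\,,\qquad\delta_+=\int_{-\infty}^0|\varphi|^2\dd x\,.
\end{equation}

We need two preliminaries. The first one is proved in the Appendix.

\begin{lemma}\label{lem_airy}
i) There is a unit vector $A\in\Pi L^2$ with $\E{A,pA}=2a/3$, $\|xA\|^2=a/3$ and $|A(x)|+|A'(x)|\leq C(1+|x|)^{-2}$.

ii) For small $\zeta>0$ there are $0<s_1\leq C\ln(1/\zeta)$ and a smooth real function $f$, constant near $\pm\infty$, such that $f'-f^2\geq-C\zeta^{-2}$ on $\mathbb{R}$ and
\[
f'(s)-f(s)^2+\min(s,s_1)\geq a-2\zeta\,,\quad(s\geq0)\,.
\]
\end{lemma}

The second one is the multiplier
\begin{equation}\label{m}
m(z)=\exp\bigl(-\ii\kappa_0\ln z+\ii\kappa_1\ln(1-z)\bigr)\,,\quad(\im z>0)\,,
\end{equation}
with $\kappa_0,\kappa_1>0$ and principal logarithms. We have
\begin{equation}\label{modm}
\ln|m(z)|=\kappa_0\arg z+\kappa_1|\arg(1-z)|\,.
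\end{equation}
So $m^{\pm1}\in\Ha^\infty$, and $|m|^2$ equals $\ee^{2\pi\kappa_0}$, $1$, $\ee^{2\pi\kappa_1}$ on $(-\infty,0)$, $(0,1)$, $(1,\infty)$, respectively. Let $2\pi\kappa_0$ and $2\pi\kappa_1$ be the numbers $\ell_\pm$, in either order. On each of the three intervals $m'=-\ii Vm$, where
\begin{equation}\label{V}
V(x)=\frac{\kappa_0}{x}+\frac{\kappa_1}{1-x}=\Lambda+\frac{\lambda^3y^2}{\varrho(x)}
\end{equation}
and
\[
x_0=\frac{\sqrt{\kappa_0}}{\sqrt{\kappa_0}+\sqrt{\kappa_1}}\,,\qquad y=x-x_0\,,\qquad\varrho(x)=\frac{x(1-x)}{x_0(1-x_0)}\,.
\]
This follows from $\kappa_0=\Lambda x_0^2$, $\kappa_1=\Lambda(1-x_0)^2$ and $\lambda^3=\Lambda/(x_0(1-x_0))$. Note that $c\leq x_0\leq1-c$.

\begin{lemma}\label{lem_packet}
There is a unit vector $\varphi\in\Pi L^2$ with $\|\hat\varphi\|_\infty\leq C$ and
\begin{gather*}
\E{\varphi,p\varphi}\leq\Lambda+a\lambda+C\ln\Lambda\,,\\
\int_1^\infty x|\varphi|^2\dd x\leq\delta_-\,,\qquad\int_{-\infty}^0(1-x)|\varphi|^2\dd x\leq\delta_+\,.
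\end{gather*}
\end{lemma}

By (\ref{clock}) and scaling, this proves Thm.~\ref{thm_event}(ii).

\begin{proof}
Let $2\pi\kappa_0=\ell_+$, $2\pi\kappa_1=\ell_-$ and
\[
\alpha(x)=\lambda^{1/2}A(\lambda y)\,,\qquad g(x)=\frac{\varrho(x)}{(1-\ii y)^2}\,,\qquad\chi=g\alpha\,,\qquad\varphi=\frac{\chi}{m}\,.
\]
Since $g\in\Ha^\infty$, we have $\varphi\in\Pi L^2$. Since $\chi$ vanishes at $0$ and $1$, the function $\varphi$ is continuous and $p\varphi=m^{-1}(p+V)\chi\in L^2$. Hence
\[
\E{\varphi,(p-\Lambda)\varphi}=\int|m|^{-2}\Bigl(\im\overline\chi\chi'+\frac{\lambda^3y^2}{\varrho}|\chi|^2\Bigr)\dd x\,.
\]
The functions $g$ and $g'$ are bounded, and $|g/m|^2=1+O(|y|)$ on $\mathbb{R}$. Lm.~\ref{lem_airy}(i) gives
\[
\int|y||\alpha|^2\dd x\leq\frac C\lambda\,,\qquad\int|y||\alpha\alpha'|\dd x\leq C\,,\qquad\lambda^3\int_{|y|\leq1}|y|^3|\alpha|^2\dd x\leq C\ln\Lambda\,.
\]
So $\|\varphi\|^2=1+O(1/\lambda)$, and the first term of the integral is $\E{\alpha,p\alpha}+O(1)$. The second term is non-positive outside $(0,1)$. Inside we use $|g|^2/\varrho\leq\varrho\leq1+C|y|$. Altogether,
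\[
\E{\varphi,(p-\Lambda)\varphi}\leq\E{\alpha,p\alpha}+\lambda^3\|y\alpha\|^2+C\ln\Lambda=a\lambda+C\ln\Lambda\,.
\]
Moreover $|\varphi|^2\leq C\delta_+\lambda^{-3}y^{-4}$ for $x<0$, and likewise with $\delta_-$ for $x>1$. Finally $\|\varphi\|_1\leq C$. The claims follow on normalizing $\varphi$.
\end{proof}

We next let the clock drive a measurement.

\begin{lemma}\label{lem_app}
Let $\varphi\in\Pi L^2$ be a unit vector of finite energy which has weight $\delta_0$ outside $[0,\tau]$, and let $y=x-\tau/2$. There is an apparatus with $\W=\E{\varphi,p\varphi}$ and $H$ bounded below that satisfies (\ref{M1}, \ref{M2}, \ref{M1p}) with
\[
\sqrt\delta=v\|y\varphi\|+C\sqrt{\delta_0}\,.
\]
Here $C$ depends only on $\|N\|$. If $v=0$, then $H$ commutes with $N$.
\end{lemma}

\begin{proof}
Let $N=\sum_nn\mathsf{E}_n$ be the spectral decomposition. The apparatus consists of the clock and of a register with orthonormal basis $\ket\emptyset$, $\ket n$. We take $H_A=p$, $Z=\sum_nn\ket n\bra n$ and the state $\varphi\otimes\ket\emptyset$. The operators
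\[
M_n=\Pi\,\ee^{-\ii H_Sy}\,\mathsf{E}_n\,\ee^{\ii H_Sy}\,\Pi\geq0
\]
commute with $H_0=H_S+p$ and add up to the identity on $\mathbb{C}^d\otimes\Pi L^2$. Therefore $Y=\sum_nM_n^{1/2}\otimes\ket n\bra\emptyset$ commutes with $H_0$, and $Y^*Y=\ket\emptyset\bra\emptyset$. With $P=\Pi1_{x>\tau}\Pi$ we set
\[
\vartheta=\arcsin P^{1/2}\,,\qquad U=\exp(Y\vartheta-\vartheta Y^*)\,,\qquad H=UH_0U^*\,.
\]
As $t\to-\infty$, the operator $\ee^{\ii H_0t}P\ee^{-\ii H_0t}=\Pi1_{x>\tau-t}\Pi$ tends strongly to $0$. Thus $\ee^{\ii H_0t}U^*\ee^{-\ii H_0t}$ tends strongly to $1$, and $\Omega=U$. If $v=0$, then $M_n=\mathsf{E}_n$ and $H$ commutes with $N$.

Let $Nu=nu$ with $\|u\|=1$, and let $\xi_t=\ee^{-\ii H_0t}(u\otimes\varphi\otimes\ket\emptyset)$. Summing the exponential series gives
\[
\ee^{-\ii Ht}\Omega\xi_0=U\xi_t=(\cos\vartheta)\xi_t+Y(\sin\vartheta)\xi_t\,.
\]
For $t\leq0$ it follows that $\|U\xi_t-\xi_t\|^2\leq2\E{\xi_t,P\xi_t}\leq2\delta_0$. This gives (\ref{M1p}), and also (\ref{M1}) because $Z\xi_t=0$. For $t\geq\tau$ we similarly have $\|U\xi_t-Y\xi_t\|^2\leq2\delta_0$, and
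\[
\|(Z-n)Y\xi_t\|^2=\sum_{n'}(n'-n)^2\E{\xi_0,M_{n'}\xi_0}=\int|\varphi(x)|^2\bigl\|[N,\ee^{\ii H_Sy}]u\bigr\|^2\dd x\,.
\]
By Duhamel's formula, the average of the last expression over an eigenbasis is at most $v^2\|y\varphi\|^2$. This gives (\ref{M2}).
\end{proof}

The upper bounds in Thm.~\ref{thm_meas} and Prop.~\ref{prop_start} follow. For $v=0$ we take the packet of Lm.~\ref{lem_packet} with $\delta_\pm=c\delta$, scaled to $[0,\tau]$. Then $\Lambda=2\ell/\pi+O(1)$ and $\lambda=2(\ell/\pi)^{1/3}+o(1)$. For $v>0$ we take $\varphi=\mu^{1/2}A(\mu y)$ with $\mu\to\infty$. Then $\delta_0=O(\mu^{-3})$, so that
\[
\W=\frac{2a\mu}{3}\,,\qquad\sqrt\delta=\bigl(1+o(1)\bigr)\Bigl(\frac a3\Bigr)^{1/2}\frac v\mu\,.
\]

\section{Proofs of bounds for events}

We scale time so that $\tau=1$. With Prop.~\ref{prop_start} in mind, we allow early and late states to be at any positive angle. Let $D_\pm$ be operators of norm at most $2$ such that, for some $\eta\in[0,1)$ and all vectors $\xi,\xi'$,
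\begin{equation}\label{angle}
|\E{\xi,\xi'}|\leq\eta\|\xi\|\|\xi'\|+\|D_-\xi\|\|\xi'\|+\|\xi\|\|D_+\xi'\|\,.
\end{equation}
By the Cauchy--Schwarz inequality this property passes to direct sums and direct integrals. Constants may now depend on $\eta$ as well.

\begin{proposition}\label{prop_general}
Assume (\ref{angle}) and
\[
\E{D_-^*D_-}_t\leq\delta_-\,,\quad(-T\leq t\leq0)\,;\qquad\E{D_+^*D_+}_t\leq\delta_+\,,\quad(1\leq t\leq1+T)\,.
\]
i) If $\eta=0$, then (\ref{lower}) holds.

\noindent
ii) If $\delta_\pm=\delta$ and $T=\infty$, then $\W\geq(1-o(1))\Lambda$ as $\delta\to0$, where the $o(1)$ depends only on $\eta$.
\end{proposition}

Thm.~\ref{thm_event}(i) is the case $\eta=0$, $D_-=P^{1/2}$, $D_+=(1-P)^{1/2}$. The proof rests on three lemmas. They replace the state by a pure one, make the errors integrable in time, and produce a wave packet.

\begin{lemma}\label{lem_erg}
For any $\epsilon>0$ there are a decomposition $\rho=\sum_iq_i\ket{\psi_i}\bra{\psi_i}$ into unit vectors and numbers $e_i$ such that
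\[
\psi_i\in\ran1_{[e_i,\infty)}(H)\,,\qquad\sum_iq_i\E{\psi_i,(H-e_i)\psi_i}\leq\W+\epsilon\,.
\]
\end{lemma}

\begin{proof}
We use a block Cholesky factorization of $\rho$. We may assume $H\geq0$. Let $Q_j=1_{[j\epsilon,(j+1)\epsilon)}(H)$ for $j\geq0$. Let $\mathcal{L}_j$ be the closure of $\rho^{1/2}\ran(Q_0+\dots+Q_j)$, with $\mathcal{L}_{-1}=\{0\}$, and let $R_j$ project onto $\mathcal{L}_j\ominus\mathcal{L}_{j-1}$. The sum of the $R_j$ is the support projection of $\rho$, whence
\[
\rho=\sum_j\rho_j\,,\qquad\rho_j=\rho^{1/2}R_j\rho^{1/2}\,.
\]
Since $R_j\rho^{1/2}Q_i=0$ for $i<j$, the operator $\rho_j$ is supported on energies $\geq j\epsilon$. For the same reason $R_j\rho^{1/2}Q_j$ has dense range in $\ran R_j$, so that $\dim\ran R_j\leq\dim\ran Q_j$.

Hence there is a partial isometry $J$ with $J^*J=\sum_jR_j$ and $Q_jJ=JR_j$. The state $\rho'=J\rho J^*$ has the same non-zero eigenvalues as $\rho$, and $\tr\rho'Q_j=\tr\rho_j$. Therefore
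\[
\sum_j\tr\rho_j(H-j\epsilon)\leq\tr\rho H-\tr\rho'H+\epsilon\leq\W+\epsilon\,.
\]
It remains to diagonalize each $\rho_j$.
\end{proof}

\begin{lemma}\label{lem_int}
Assume the hypotheses of Prop.~\ref{prop_general} and let $L=1+\min(T,\Lambda)$. On some Hilbert space there are a self-adjoint operator $\tilde H$, a unit vector $\Psi$ and operators $\tilde D_\pm$ obeying (\ref{angle}), with the following properties. The orbit $\Psi_t=\ee^{-\ii\tilde Ht}\Psi$ satisfies
\begin{equation}\label{integrated}
\int_{-\infty}^0\|\tilde D_-\Psi_t\|^2\dd t\leq12\Lambda\delta_-\,,\qquad\int_1^\infty\|\tilde D_+\Psi_t\|^2\dd t\leq12\Lambda\delta_+\,.
\end{equation}
The spectral measure of $\Psi$ has a density $w\leq C\Lambda$ that vanishes for $E<0$, and its mean is
\begin{equation}\label{Ebar}
\bar E\leq\W+1+L^{-1}(\Lambda+a\lambda+C\ln\Lambda)\,.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lm.~\ref{lem_erg} with $\epsilon=1$ and form the direct sums $H'=\bigoplus_i(H-e_i)$ and $\psi=\bigoplus_i\sqrt{q_i}\,\psi_i$, with $D_\pm$ acting on each summand. The spectral measure of $\psi$ lives on $[0,\infty)$ and has mean at most $\W+1$. The orbit $\psi(t)=\ee^{-\ii H't}\psi$ satisfies $\|D_\pm\psi(t)\|^2=\E{D_\pm^*D_\pm}_t$.

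We then add a slow clock, which takes over at remote times. With $\varphi$ from Lm.~\ref{lem_packet}, let $\varphi_L(x)=L^{-1/2}\varphi(x/L)$, $\Psi=\psi\otimes\varphi_L$ and $\tilde H=H'+p$. The spectral measure gets convolved with $|\hat\varphi_L|^2\leq CL$. This gives the claims about $w$.

Define $(\tilde D_-,\tilde D_+)$ as the function of $x$ which equals $(0,1)$ for $x<1$, equals $(D_-,D_+)$ for $1\leq x\leq L$, and equals $(1,0)$ for $x>L$. Each of the three pairs obeys (\ref{angle}). If $X$ is a random variable with density $|\varphi_L|^2$, then for $t\leq0$
\[
\|\tilde D_-\Psi_t\|^2\leq\delta_-1_{t\geq1-L}+4\cdot1_{t<1-L}\,\mathbb{P}(X+t\geq1)+\mathbb{P}(X+t>L)\,.
\]
The integral is at most $(L-1)\delta_-+5\,\mathbb{E}(X-L)_+\leq6L\delta_-$. For $t\geq1$,
\[
\|\tilde D_+\Psi_t\|^2\leq\delta_+1_{t\leq L}+4\cdot1_{t>L}\,\mathbb{P}(X+t\leq L)+\mathbb{P}(X+t<1)\,,
\]
with integral at most $(L-1)\delta_++5\,\mathbb{E}(-X)_+\leq6L\delta_+$. Finally $L\leq2\Lambda$.
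\end{proof}

For the third lemma we use Hardy spaces in the variable $E$. Let $\mathrm{d}\omega=\mathrm{d}E/(\pi(1+E^2))$. The following facts are standard, see \cite[Chs.~II--IV]{Gar}.
\begin{enumerate}[label=\alph*)]
\item A positive function whose logarithm is in $L^1(\omega)$ is the modulus of an outer function.
\item Each element of $\Ha^1$ is a product of two elements of $\Ha^2$ having the same modulus on $\mathbb{R}$. A bounded function whose integral against every element of $\Ha^1$ vanishes is in $\Ha^\infty$.
\item The Smirnov class $\mathsf{N}^+$ is an algebra that contains $\Ha^\infty$, the outer functions and their reciprocals. Moreover $\mathsf{N}^+\cap L^2=\Ha^2$.
\item An analytic function with values in a sector $|\arg z|\leq b<\pi/2$ is outer, and it is the Poisson integral of its boundary values.
\item A function $\varphi\in L^2$ is supported in $x\leq b$ if and only if $\ee^{\ii bE}\hat\varphi\in\Ha^2$. It is supported in $x\geq-b$ if and only if $\ee^{\ii bE}\overline{\hat\varphi}\in\Ha^2$.
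\end{enumerate}
Let $\delta_{\max}$ and $\delta_{\min}$ be the larger and the smaller of $\delta_\pm$. We also set
\[
B=\Lambda^2\,,\qquad S(E)=\Bigl(\frac{\sin(E/2B)}{E/2B}\Bigr)^2\,,\qquad I=[-B^{-1},1+B^{-1}]\,.
\]
Then $\ee^{\ii E/B}S\in\Ha^\infty$ and $0\leq S\leq\min(1,CB^2/(1+E^2))$.

\begin{lemma}[Reduction to a wave packet]\label{lem_red}
In the situation of Lm.~\ref{lem_int} there are $\varphi\in\Pi L^2$ and $\varphi_1\in L^2$, the latter supported in $I$, such that
\begin{equation}\label{tails}
\|\varphi-\varphi_1\|^2\leq C\Lambda^{25}\delta_{\max}\,,\qquad\int_{1+1/B}^\infty|\varphi|^2\dd x\leq C\Lambda^{25}\delta_{\min}\,.
\end{equation}
They also have the following properties.
\begin{enumerate}[label=\roman*)]
\item If $\eta=0$, then $\displaystyle\int(1+E^2)\bigl||\hat\varphi_1|^2-S^2w\bigr|\dd E\leq C/\Lambda$.
\item For any $\eta$ we have $\|\varphi_1\|^2\leq C\Lambda^5$ and, for $0\leq E_1\leq\Lambda$,
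\[
\Bigl(\int_0^{E_1}w\dd E\Bigr)^2\leq C\Lambda^3\int_0^{E_1}|\hat\varphi_1|^2\dd E\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=\Lambda^{-10}$ and $\theta_\pm=2\Lambda\delta_\pm/\varepsilon^2$. For large $\Lambda$ we have $\eta':=\eta+\varepsilon\leq(1+\eta)/2$. We write $\|\cdot\|_w$ for the norm of $L^2(w\dd E)$.

\emph{Step 1: The angle between past and future.} Let $f,g\in L^1\cap L^2$ be supported in $(-\infty,0]$ and $[1,\infty)$, respectively. We apply (\ref{angle}) to
\[
\xi=\hat f(\tilde H)\Psi=(2\pi)^{-1/2}\int f(t)\Psi_t\dd t\,,\qquad\xi'=\hat g(\tilde H)\Psi\,.
\]
By (\ref{integrated}) we have $\|\tilde D_-\xi\|\leq\varepsilon\sqrt{\theta_-}\|\hat f\|$ and $\|\tilde D_+\xi'\|\leq\varepsilon\sqrt{\theta_+}\|\hat g\|$. Thus
\begin{align*}
\Bigl|\int\hat f\,\overline{\hat g}\,w\dd E\Bigr|&\leq\eta\|\hat f\|_w\|\hat g\|_w+\varepsilon\bigl(\sqrt{\theta_-}\|\hat f\|\|\hat g\|_w+\sqrt{\theta_+}\|\hat f\|_w\|\hat g\|\bigr)\\
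&\leq\eta'\|\hat f\|_{w+\theta_-}\|\hat g\|_{w+\theta_+}\,.
\end{align*}
Since $w$ is bounded, (e) and density give
\begin{equation}\label{hankel}
\Bigl|\int\ee^{\ii E}FG\,w\dd E\Bigr|\leq\eta'\|F\|_{w+\theta_-}\|G\|_{w+\theta_+}\,,\quad(F,G\in\Ha^2)\,.
\end{equation}

\emph{Step 2: An analytic function close to $w$.} Let $h_\pm$ be outer with $|h_\pm|^2=w+\theta_\pm$. They are invertible in $\Ha^\infty$. Given $K\in\Ha^1$, we factor $Kh_-h_+=(Fh_-)(Gh_+)$ as in (b). Then (\ref{hankel}) reads
\[
\Bigl|\int\ee^{\ii E}Kw\dd E\Bigr|\leq\eta'\int|K||h_-h_+|\dd E\,.
\]
By the Hahn--Banach theorem this functional of $K$ extends to $L^1(|h_-h_+|\dd E)$ with the same bound. Write the extension as integration against $\ee^{\ii E}(w-\nu)$. Using (b) once more, we obtain
\begin{equation}\label{nu}
\ee^{\ii E}\nu\in\Ha^\infty\,,\qquad|\nu-w|\leq\eta'\sqrt{(w+\theta_-)(w+\theta_+)}\,.
\end{equation}

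\emph{Step 3: Removing its phase.} Let $\theta=\max\theta_\pm$ and $\theta'=\min\theta_\pm$. By (\ref{nu}),
\begin{equation}\label{disc}
\Bigl|\frac{\nu+\theta}{w+\theta}-1\Bigr|\leq\eta'\,.
\end{equation}
In particular $|\arg(\nu+\theta)|\leq\arcsin\eta'$. Let $\Theta$ be the zero-free analytic function with $|\Theta(\ii)|=1$ whose argument is the Poisson integral of $-\arg(\nu+\theta)$. Then $\Theta\cdot(\nu+\theta)>0$ almost everywhere on $\mathbb{R}$. By (d), $\Theta$ is outer, and $|\Theta|^{\pm1}\leq C\re\Theta^{\pm1}$ implies
\begin{equation}\label{Theta}
\int|\Theta|^{\pm1}\dd\omega\leq C\,,\qquad\text{whence}\qquad\int S^2|\Theta|\dd E\leq CB^2\,.
\end{equation}

\emph{Step 4: The packets.} Let $k$ be outer with $|k|^2=\Theta\cdot(\nu+\theta)$. We define $\varphi_1$, $\varphi_2$ and $\varphi$ by
\[
\hat\varphi_1=S\overline k=\frac{S\Theta\cdot(\nu+\theta)}{k}\,,\qquad\hat\varphi_2=\frac{S\Theta\nu}{k}\,,\qquad\varphi=\Pi\varphi_2\,.
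\]
By (\ref{disc}),
\begin{equation}\label{moduli}
|\hat\varphi_1|^2=S^2|\Theta||\nu+\theta|\,,\qquad|\hat\varphi_1-\hat\varphi_2|^2=\frac{S^2|\Theta|\theta^2}{|\nu+\theta|}\leq C\theta S^2|\Theta|\,.
\end{equation}
Thus $\varphi_1,\varphi_2\in L^2$, with $\|\varphi_1\|^2\leq C\Lambda B^2$ and $\|\varphi_1-\varphi_2\|^2\leq C\theta B^2$. For $E<0$ we have $w=0$. There (\ref{nu}) gives $|\nu|^2\leq\theta\theta'$, and so $|\hat\varphi_2|^2\leq C\theta'S^2|\Theta|$. Hence $\|\varphi-\varphi_2\|^2\leq C\theta'B^2$.

By (c) and (\ref{nu}), the functions $\ee^{\ii(1+1/B)E}\hat\varphi_j$ for $j=1,2$, as well as $\ee^{\ii E/B}Sk$, belong to $\Ha^2$. By (e), $\varphi_1$ is supported in $I$ and $\varphi_2$ vanishes to the right of $I$. Since $\theta_\pm B^2=2\Lambda^{25}\delta_\pm$, this proves (\ref{tails}).

\emph{Step 5: The energy distribution.} If $\eta=0$, then $|\arg\Theta|\leq2\varepsilon$. Applying (d) to $\Theta$ and $\Theta^2$ yields
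\[
\int|\Theta-1|^2\dd\omega\leq\frac{1}{\cos4\varepsilon}-2\cos2\varepsilon+1\leq C\varepsilon^2\,.
\]
By (\ref{disc}, \ref{moduli}) and $w\leq C\Lambda$,
\[
\bigl||\hat\varphi_1|^2-S^2w\bigr|\leq CS^2\bigl(\Lambda|\Theta-1|+\Lambda\varepsilon+\theta\bigr)\,.
\]
Since $(1+E^2)S^2\dd E\leq CB^4\dd\omega$, the integral in (i) is at most $CB^4(\Lambda\varepsilon+\theta)\leq C/\Lambda$.

For (ii) we note that $w|\Theta|\leq C|\hat\varphi_1|^2$ on $[0,\Lambda]$, and that $\int_0^\Lambda w|\Theta|^{-1}\dd E\leq C\Lambda^3$ by (\ref{Theta}). The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_general}]
We apply to $\varphi$ and $\varphi_1$ the unitary induced by the increasing affine map of $I$ onto $[0,1]$, and keep their names. It commutes with $\Pi$ and multiplies energies by $1+2/B$. We choose the multiplier (\ref{m}) with
\[
2\pi\kappa_0=\ln\frac{1}{\delta_{\max}}-31\ln\Lambda\,,\qquad2\pi\kappa_1=\ln\frac{1}{\delta_{\min}}-31\ln\Lambda\,.
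\]
Then (\ref{V}) holds with numbers $\Lambda_1=\Lambda+O(\ln\Lambda)$ and $\lambda_1=\lambda+o(1)$ in place of $\Lambda$ and $\lambda$. By (\ref{tails}),
\begin{equation}\label{mphi}
m\varphi\in\Pi L^2\,,\qquad\|m\varphi-m\varphi_1\|\leq C\Lambda^{-3}\,.
\end{equation}

i) By (\ref{Ebar}) it suffices to prove
\begin{equation}\label{goal}
\bar E\geq\Lambda+a\lambda-C\ln\Lambda\,.
\end{equation}
Indeed, $L=1+T$ if $T\leq\Lambda$, and otherwise the last term of (\ref{Ebar}) is bounded. We may thus assume $\bar E\leq2\Lambda$.

Since $1-S^2\leq C|E|/B$, we have $\int S^2w\dd E\geq1-C/\Lambda$. Also $E^2S^2\leq CB^2$. So Lm.~\ref{lem_red}(i) gives $\|\varphi_1\|^2=1+O(1/\Lambda)$. We divide both packets by $\|\varphi_1\|$, which preserves (\ref{mphi}), and obtain from the same lemma
\[
\E{\varphi_1,p\varphi_1}\leq\bar E+C\,,\qquad\|p\varphi_1\|\leq C\Lambda^2\,.
\]
In particular $\varphi_1$ is continuous and vanishes at $0$ and $1$. By Hardy's inequality, $\|V\varphi_1\|\leq C\Lambda\|p\varphi_1\|$. The unit vector $\chi=m\varphi_1$ therefore satisfies
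\begin{equation}\label{chi}
\|p\chi\|\leq C\Lambda^3\,,\qquad\|(1-\Pi)\chi\|\leq C\Lambda^{-3}\,,
\end{equation}
and
\[
\E{\varphi_1,p\varphi_1}=\Lambda_1+Q\,,\qquad Q:=\E{\chi,p\chi}+\lambda_1^3\int_0^1\frac{y^2}{\varrho}|\chi|^2\dd x\,.
\]
It remains to show that $Q\geq a\lambda_1-C\ln\Lambda$. In doing so we may assume $Q\leq a\lambda_1$.

We first remove the weight $\varrho$. Let $b=\varrho'(x_0)/2$ and $q=1+(b-\ii)y$. By concavity, $\varrho\leq1+2by\leq|q|^2$. The zero of $q$ lies in the lower half-plane, and $1/q\in\Ha^\infty$ has norm at most $C$. Hence $\xi=\chi/q$ also satisfies $\|(1-\Pi)\xi\|\leq C\Lambda^{-3}$. Let $p_+=\Pi p$. By (\ref{chi}),
\begin{equation}\label{AB}
\E{\chi,p_+\chi}+\lambda_1^3\|y\xi\|^2\leq Q+C\leq C\lambda_1\,.
\end{equation}
In particular $\|\chi-\xi\|=|b-\ii|\,\|y\xi\|\leq C/\lambda_1$, and so $\|\Pi\xi\|^2\geq1-C/\lambda_1$.

Take $f$ and $s_1$ from Lm.~\ref{lem_airy}(ii) with $\zeta=1/\lambda_1$, and let $h=\min(p_+,\lambda_1s_1)$. Then $\|h^{1/2}\xi\|\leq\|p_+^{1/2}\chi\|+C(s_1/\lambda_1)^{1/2}$. Together with (\ref{AB}) this gives
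\begin{equation}\label{trunc}
\E{\xi,h\xi}+\lambda_1^3\|y\xi\|^2\leq Q+C\ln\Lambda\,.
\end{equation}
On the other hand, expanding $\|(\lambda_1y+\ii f(p/\lambda_1))\xi\|^2\geq0$ yields
\[
\lambda_1^2\|y\xi\|^2\geq\E{\xi,(f'-f^2)(p/\lambda_1)\xi}\,.
\]
By Lm.~\ref{lem_airy}(ii), the left side of (\ref{trunc}) is thus at least
\[
(a\lambda_1-2)\|\Pi\xi\|^2-C\lambda_1^3\|(1-\Pi)\xi\|^2\geq a\lambda_1-C\,.
\]
This proves (\ref{goal}).

ii) Now $\kappa_0=\kappa_1=\kappa$, with $4\kappa=\Lambda+O(\ln\Lambda)$. By (\ref{mphi}) and Lm.~\ref{lem_red}(ii) we have $\|m\varphi\|^2\leq C\Lambda^5$. Among the points of a line $\im z=s>0$, the one with $\re z=1/2$ sees the interval $[0,1]$ under the largest angle. Hence (\ref{modm}) gives $\ln|m|\geq2\kappa\arctan2s$ on that line, and
\[
\int_0^\infty\ee^{-2sE}|\hat\varphi|^2\dd E=\int|\varphi(x+\ii s)|^2\dd x\leq C\Lambda^5\ee^{-4\kappa\arctan2s}\,.
\]
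Given $0<b<1$, we fix $s$ so small that $\arctan2s>2bs$. Then $\int_0^{b\Lambda}|\hat\varphi|^2\dd E$ is exponentially small in $\Lambda$. By (\ref{tails}) the same holds for $\varphi_1$. Since $b$ is arbitrary, it also holds before the affine change of variables. Now Lm.~\ref{lem_red}(ii) gives $\int_0^{b\Lambda}w\dd E\to0$. Thus $\bar E\geq(1-o(1))\Lambda$, while $\bar E\leq\W+C$ by (\ref{Ebar}).
\end{proof}

\section{Proofs of bounds for measurements}

Only the lower bounds in Thm.~\ref{thm_meas} and Prop.~\ref{prop_start} are left. Constants may now depend on $H_S$ and $N$.

\begin{proof}[Proof of Thm.~\ref{thm_meas}(i)]
Let $u$ be a normalized joint eigenvector of $H_S$ and $N$, with $Nu=nu$ and $n\neq0$. Define $J\psi=\Omega(u\otimes\psi)$ and $P=J^*1_{|Z|>|n|/2}J$. Up to a phase, $\ee^{-\ii Ht}J$ equals $J\ee^{-\ii H_At}$. By (\ref{M1}, \ref{M2}) and Chebyshev's inequality, $(H_A,\sigma,P)$ is therefore an event with $T=\infty$ and $\delta_\pm=4d\delta/n^2$. The claim follows from Thm.~\ref{thm_event}(i).
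\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm_meas}(ii)]
We use only (\ref{M2}). The operators
\[
\Omega^*\mathcal{N}_t\Omega=\ee^{\ii H_0t}\,\Omega^*Z\Omega\,\ee^{-\ii H_0t}
\]
are uniformly bounded, and $\|\Omega^*\mathcal{N}_t\Omega-N\|_\sigma^2\leq\delta$ for $t\geq\tau$. Let $\bar Z$ be a weak limit point of their averages over $[\tau,t]$, as $t\to\infty$. It is self-adjoint and commutes with $H_0$. Since $\|\cdot\|_\sigma$ is convex and weakly lower semicontinuous, $\Delta=\bar Z-N$ obeys $\|\Delta\|_\sigma^2\leq\delta$.

Let $\psi\in\ran1_{[e,\infty)}(H_A)$ be a unit vector. We write $\E{\cdot}$ for the expectation in the state $d^{-1}1\otimes\ket\psi\bra\psi$. With $f$ from Lm.~\ref{lem_airy}(ii) and $\mu\geq1$, let
\[
F=f\Bigl(\frac{H_0-e}{\mu}\Bigr)\,,\qquad s=\frac{H_A-e}{\mu}\,,\qquad X=\ii[H_S,N]\,.
\]
By Taylor's formula, $F=f(s)+\mu^{-1}H_Sf'(s)+O(\mu^{-2})$ in norm. The error depends on $\zeta$, but not on the apparatus or on $e$. Hence
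\[
\mu\E{X\,\ii[F,N]}=v^2\E{f'(s)}+O(\mu^{-1})\,,\qquad\E{XF^2X}=v^2\E{f(s)^2}+O(\mu^{-1})\,.
\]
We have $[F,N]=-[F,\Delta]$. Moreover $\E{X\Delta F}=\E{\Delta FX}$, because $X$ commutes with the state. Therefore
\[
\mu\,|\E{X[F,N]}|\leq2\mu\E{\Delta^2}^{1/2}\E{XF^2X}^{1/2}\leq\mu^2\E{\Delta^2}+\E{XF^2X}\,.
\]
It follows that
\[
\mu^2\E{\Delta^2}\geq v^2\E{f'(s)-f(s)^2}-C_\zeta\mu^{-1}\geq v^2\bigl(a-2\zeta-\E{s}\bigr)-C_\zeta\mu^{-1}\,.
\]
We average this over the decomposition of $\sigma$ given by Lm.~\ref{lem_erg} and let $\epsilon\to0$. The result is
\[
\W\geq\mu(a-2\zeta)-\frac{\mu^3\delta}{v^2}-\frac{C_\zeta}{v^2}\,.
\]
The choice $\mu=v(a/3\delta)^{1/2}$ gives $\W\geq\mu(2a/3-2\zeta)-C_\zeta/v^2$. We conclude by letting first $\delta$ and then $\zeta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop_start}]
For $v>0$ the previous proof applies unchanged. For $v=0$ let $u_1$, $u_2$ be normalized joint eigenvectors of $H_S$ and $N$, with eigenvalues $n_1<n_2$ of $N$. Let $J_j\psi=\Omega(u_j\otimes\psi)$, $R_1=1_{Z<(n_1+n_2)/2}$ and $R_2=1-R_1$. We define positive operators $D_\pm$ on $\mathcal{A}$ by
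\[
\|D_-\xi\|^2=\frac12\sum_{j=1}^2\|J_j\xi-u_j\otimes\xi\|^2\,,\qquad\|D_+\xi\|^2=\frac12\sum_{j=1}^2\|(1-R_j)J_j\xi\|^2\,.
\]
Since each $J_j$ is an isometry,
\[
\E{\xi,\xi'}=\frac12\sum_{j=1}^2\Bigl(\E{u_j\otimes R_j\xi,J_j\xi'}+\E{J_j\xi-u_j\otimes\xi,J_j\xi'}+\E{u_j\otimes\xi,(1-R_j)J_j\xi'}\Bigr)\,.
\]
As $\|R_1\xi\|+\|R_2\xi\|\leq\sqrt2\|\xi\|$, this gives (\ref{angle}) with $\eta=1/\sqrt2$. By (\ref{M1p}, \ref{M2}) and Chebyshev's inequality, the pair $(H_A,\sigma)$ meets the other hypotheses of Prop.~\ref{prop_general} with $\delta_\pm=C\delta$ and $T=\infty$. Part (ii) of that proposition yields $\W\tau\geq(1-o(1))2\ell/\pi$.
\end{proof}

\appendix
\section{Appendix}

We prove Lm.~\ref{lem_airy}.

i) As in \cite{BF}, let $\hat A(E)$ be the normalized multiple of $\Ai(E-a)1_{E>0}$. It is the ground state of $-\mathrm{d}^2/\mathrm{d}E^2+E$ on the half-line with Dirichlet condition, and its eigenvalue is $a$. Hence $\|xA\|^2+\E{A,pA}=a$. Stationarity under dilations gives $\E{A,pA}=2\|xA\|^2$. Both $\hat A$ and $E\hat A$ vanish at $0$ and decay rapidly together with their derivatives. Two integrations by parts then give the bounds on $A$ and $A'$.

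ii) Let $u(s)=\Ai(s-a+\zeta)+\zeta^2\Bi(s-a+\zeta)$, so that $u''=(s-a+\zeta)u$. The function $\Ai$ is positive on $(-a,\infty)$ and has a simple zero at $-a$, while $\Bi$ is positive on $[0,\infty)$. For small $\zeta$ we thus have $u>0$ on $[0,\infty)$, as well as $u(0)\geq c\zeta$ and $u'(a-\zeta)<0$. On $[0,\infty)$ the function $\Ai'$ is bounded and $\Bi'$ grows at least exponentially. So $u'$ has a zero $s_1$ with $a-\zeta<s_1\leq C\ln(1/\zeta)$.

Let $f_0=-u'/u$ on $[0,s_1]$, extended to $\mathbb{R}$ continuously by constants. Then $f_0'-f_0^2$ equals $a-\zeta-s$ on $(0,s_1)$, vanishes for $s>s_1$, and equals $-f_0(0)^2\geq-C\zeta^{-2}$ for $s<0$. Hence $f_0$ satisfies both inequalities almost everywhere, even with $a-\zeta$ in place of $a-2\zeta$. Finally we set $f(s)=\int f_0(s+s')j(s')\dd s'$, where $j$ is a smooth probability density supported in $[0,\zeta]$. By Jensen's inequality,
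\[
f'(s)-f(s)^2\geq\int(f_0'-f_0^2)(s+s')\,j(s')\dd s'\,,
\]
and the claim follows.

\end{document}
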